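\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\RE}{{\rm Re}\,}

\begin{document}

\title{Higgs-lepton inflation with three lepton flavours and gauge loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation along the $LH_u$ directions of the supersymmetric minimal
seesaw model, keeping all three lepton doublets and the one-loop correction to
the K\"ahler potential. A necessary and sufficient condition for an
inflationary plateau is derived. For the single-flavour coupling used in
earlier work, the lepton mixing matrix limits the nonminimal coupling to
$\xi<0.96$. When the coupling is aligned with the neutrino Yukawa matrix there
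is a stable straight trajectory, which we solve in closed form. Gauge loops,
previously neglected, are important for $\xi\lesssim1$. With a cutoff fixed in
the Jordan frame and 55 e-folds, they raise the spectral index from
$n_s\leq0.965$ to $0.968$ in the MSSM, and to $0.973$ with the messengers of
gauge mediation. The CMB and DESI data then confine the squared Yukawa
coupling of the inflaton to
$1\times10^{-11}\lesssim\lambda\lesssim3\times10^{-9}$. The known lower bound
on the seesaw scale becomes a two-sided window which is independent of the
Dirac and Majorana phases.
\end{abstract}

\maketitle

\section{Introduction}

A model of inflation is most useful when its parameters can also be measured
in the laboratory. Higgs inflation \cite{Higgs} and its supergravity versions
\cite{EJ,Ferrara} were built with this aim. Arai, Kawai and Okada
\cite{AKO1,AKO2} proposed a variant in which the inflaton is the $LH_u$ flat
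direction of the supersymmetric seesaw model. Its quartic coupling is the
square of a neutrino Yukawa coupling, so that the cosmic microwave background
(CMB) constrains the right-handed neutrinos. For the minimal seesaw model they
obtained a lower bound on the seesaw scale of order a TeV, which varies with
the inflaton flavour, the CP phases and the Casas-Ibarra parameter \cite{AKO2}.
Later papers revisited the tensor modes \cite{KO} and included the sneutrino as
a second dynamical field \cite{KK}. In all of this work a single lepton doublet
is dynamical, and the predictions are those of the tree-level nonminimal
$\lambda\phi^4$ model \cite{ORS}.

The data have since become much more precise. Planck, ACT, SPT and BICEP/Keck
together give $n_s=0.9682\pm0.0032$ and $r<0.034$. With the DESI baryon
acoustic oscillations the result is \cite{Balkenhol}
\beq
n_s=0.9728\pm0.0029,\qquad r<0.035\ \ (95\%\ {\rm CL}).
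\label{data}
\eeq
For 55 e-folds the tree-level model lies at least $2.7\sigma$ below this
value. The upward shift comes from a mild and unexplained difference between
the CMB and DESI data, so we shall indicate which conclusions depend on it.

It is known that loops can raise $n_s$. This has been shown with the running
of the quartic coupling taken as a free parameter \cite{Gialamas}, and with
new matter added to the Standard Model \cite{McDonald}. In supergravity, loop
effects have been computed for Starobinsky-like no-scale models \cite{Ellis},
and agreement with ACT has been obtained in Higgs-type models by changing the
K\"ahler potential or the inflaton sector \cite{Pallis}. A running nonminimal
coupling along a supersymmetric flat direction was considered long ago in the
Wess-Zumino model \cite{FT}. Valleys of nonminimal multi-field potentials have
been studied in \cite{valleys}, and the flatness of the $LH_u$ direction
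belonging to the lightest neutrino is familiar from Affleck-Dine leptogenesis
\cite{Asaka}. We have not found either effect included in Higgs-lepton
inflation.

The question we address is what the model predicts once both are included.
We first solve the flavour problem. The trajectory assumed in \cite{AKO2}
turns out not to be a solution, and we determine when there is one and where
it lies. We then show that the gauge loops shift $n_s$ by a calculable amount
which falls off with the nonminimal coupling $\xi$. Because of this fall-off,
$n_s$ bounds the neutrino Yukawa coupling from above, while $r$ bounds it from
below.

Section II fixes the notation. Section III contains the trajectory, the loop
correction and the predictions for the CMB. Section IV derives the bounds on
the seesaw parameters, Section V comments on baryogenesis and R-parity, and
Section VI summarises the results and their limitations. Three calculations
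are given in the appendices.

\section{The minimal seesaw model and its flat direction}

The superpotential is
\beq
W=W_{\rm MSSM}+y^{mi}N^c_mL_iH_u+\tfrac12M_mN^c_mN^c_m ,
\eeq
with $m=1,2$, $i=e,\mu,\tau$ and $M_1\leq M_2$ \cite{FGY}. One light neutrino
is massless. The other two have masses $m_h\simeq0.050$ eV and $m_l$, where
$m_l\simeq0.0087$ eV for the normal hierarchy (NH) and $0.049$ eV for the
inverted hierarchy (IH). In the parametrisation of \cite{CI},
\beq
v_u\,y=\sqrt M\,R\,\sqrt{D}\;\widetilde U^\dagger,\qquad
D={\rm diag}(m_l,m_h).
\label{CI}
\eeq
Here $v_u=173$ GeV (we take $\tan\beta=10$), $R$ is a rotation through the
complex angle $a+ib$, and $\widetilde U$ consists of the two columns of the
mixing matrix $U$ that belong to the massive states. The remaining column,
\beq
n_i=U_{i1}\ \ ({\rm NH}),\qquad n_i=U_{i3}\ \ ({\rm IH}),
\eeq
satisfies $yn=0$. The eigenvalues of $y^\dagger y$ are thus $0$ and
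$0<\lambda_-\leq\lambda_+$. We assume $\lambda_+\ll1$.

\section{Inflationary dynamics and the CMB spectrum}

\subsection{The inflaton sector}

We set the reduced Planck mass to unity. The K\"ahler potential is
$K=-3\ln\Phi$, with the frame function of \cite{AKO2} extended to three
flavours,
\bea
\Phi&=&1-\frac13\Big(\sum_i|L_i|^2+|H_u|^2+\sum_m|N^c_m|^2\Big)\nn\\
&&+\,\RE\!\sum_i\gamma_iL_iH_u+\frac\zeta3\sum_m|N^c_m|^4 .
\eea
The other MSSM fields enter canonically. D-flatness requires the $L_i$ to be
parallel in $SU(2)$ space, with $\sum|L_i|^2=|H_u|^2$. The D-flat
configurations are therefore labelled by a complex vector $Z$. We define
\beq
Z_i=\tfrac23L_iH_u=\rho z_i,\qquad |z|=1,\qquad c_i=\tfrac32\gamma_i^* .
\eeq
The Majorana masses are taken to be far below the Hubble rate $H$ and are
neglected during inflation. It is then consistent to set $N^c_m=0$, and the
Einstein frame potential is
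\beq
V=\frac94\frac{|yZ|^2}{\Phi^2},\qquad
\Phi=1+S-F,\qquad S\equiv\RE c^\dagger Z,
\label{V}
\eeq
where $F=\rho$ at tree level. On a ray of fixed $z$, with $\chi^2=6\rho$, this
reads $V=\lambda\chi^4/[16(1+\xi\chi^2)^2]$, where
\beq
\lambda=|yz|^2,\qquad 6\xi=\RE c^\dagger z-1 .
\label{lamxi}
\eeq
In \cite{AKO2} both $c$ and $z$ point along one flavour $k$. The direction $z$
is however dynamical, and $V$ vanishes for $z=n$.

\subsection{The trajectory in flavour space}

As $\rho\to\infty$ the tree-level potential tends to
\beq
V_\infty(z)=\frac94\,\frac{|yz|^2}{(\RE c^\dagger z-1)^2},
\qquad \RE c^\dagger z>1 .
\eeq
By a plateau we mean a stationary point of $V_\infty$ with $V_\infty>0$. Let
$c_\perp=|n^\dagger c|$. We show that \emph{a plateau exists if and only if}
\beq
c_\perp<1<|c| ,
\label{crit}
\eeq
\emph{and that it is then unique and stable.}

The stationarity condition is
$y^\dagger y\,z/|yz|^2=(c-z)/(\RE c^\dagger z-1)$, that is,
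\beq
z=(1+\tau\,y^\dagger y)^{-1}c,\qquad
\tau=\frac{\RE c^\dagger z-1}{|yz|^2}>0 .
\label{zstar}
\eeq
Conversely, a unit vector of this form obeys $c^\dagger z-1=\tau|yz|^2$, and
so is stationary if $yz\neq0$. With $c_\pm$ the components of $c$ along the
eigenvectors of $\lambda_\pm$, the normalisation $|z|=1$ becomes
\beq
c_\perp^2+\frac{|c_-|^2}{(1+\tau\lambda_-)^2}
+\frac{|c_+|^2}{(1+\tau\lambda_+)^2}=1 .
\label{secular}
\eeq
If $c_\pm$ both vanish then $yz=0$ and there is no plateau. Otherwise the left
side decreases strictly from $|c|^2$ to $c_\perp^2$ as $\tau$ runs from $0$ to
$\infty$. There is a root exactly when (\ref{crit}) holds, and only one.

We call this direction $z_*$, and the corresponding couplings (\ref{lamxi})
$\lambda_*$ and $\xi_*$. Since $c_\perp<1$, no multiple of $n$ lies in the
closure of the domain of $V_\infty$. The potential thus diverges on the
boundary, and $z_*$ is its global minimum. The minimum is nondegenerate. To
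see this put $A=|yZ|$ and $B=S-|Z|$. At a stationary point
$\delta^2\ln(A/B)=\delta^2A/A-\delta^2B/B$. The first term is nonnegative
because $A$ is convex, and $-\delta^2B=|\delta Z|^2/\rho>0$ for every real
direction transverse to the ray.

{\em Single-flavour coupling.} --- Let $c$ point along the flavour $k$, with
$|c|=1+6\xi$ as in \cite{AKO2}. Then $c_\perp=u|c|$ with $u=|n_k|$, and
(\ref{crit}) becomes
\beq
0<\xi<\frac{1-u}{6u}.
\label{ximax}
\eeq
The bound involves only the mixing matrix, and is listed in
Table~\ref{tab:flavour}. It never exceeds $0.96$. Even when it is satisfied,
$z_*$ is not the flavour axis. That would require the axis to be an
eigenvector of $y^\dagger y$, and hence $u=0$ or $1$.

A violation of (\ref{crit}) cannot be repaired by the choice of initial
conditions. We show in Appendix A that for $c_\perp>1$ the slow roll parameter
obeys
\beq
\epsilon\geq\frac43\,\frac{(c_\perp-1)^2}{(c_\perp-1)^2+6|c|+2}
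\label{epsbound}
\eeq
wherever the potential (\ref{V}) is nonzero. The example worked out in
Sec.~III\,B of \cite{AKO2} has $\xi=1674$ and $u=0.81$, which gives
$\epsilon>1.3$ everywhere.

The coupling felt by the inflaton is smaller still than (\ref{ximax}).
Equation (\ref{zstar}) gives $n^\dagger z_*=n^\dagger c$. Writing
$c_\perp=\sin\theta$ and applying the Schwarz inequality to the other two
components, we find
\beq
6\xi_*\leq\frac{\sqrt{1-u^2}}{u}\sin\theta\cos\theta-\cos^2\theta
\leq\frac{1-u}{2u}.
\label{xistar}
\eeq

\begin{table}[t]
\begin{tabular}{cc|ccc}
hierarchy & $k$ & $u$ & $\xi_{\rm max}$ & $r_{\rm min}$\\ \hline
NH & $e$ & $0.82$ & $0.036$ & $0.040$\\
NH & $\mu,\tau$ & $\geq0.25$ & $0.50$ & $0.0066$\\
IH & $e$ & $0.148$ & $0.96$ & $0.0053$\\
IH & $\mu,\tau$ & $\geq0.62$ & $0.10$ & $0.017$
\end{tabular}
\caption{Bounds for a single-flavour coupling, from (\ref{ximax}) and
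(\ref{rmin}). We use $s_{12}^2=0.31$, $s_{13}^2=0.022$ and
$0.4\leq s_{23}^2\leq0.6$ \cite{NuFIT}, with any Dirac phase. The last column
is for $N_e=55$ and holds at leading order in $1/N_e$.}
\label{tab:flavour}
\end{table}

{\em Aligned coupling.} --- Suppose instead that $c$ is an eigenvector of
$y^\dagger y$ with eigenvalue $\lambda=\lambda_+$ or $\lambda_-$. Then
(\ref{crit}) holds for every $\xi>0$, and $z_*=c/|c|$. The ray is an exact
trajectory at all field values, since (\ref{V}) is symmetric under phase
rotations of the other two components. In Appendix C we show that the
fluctuations about it, including the sneutrinos, are stable for
$\zeta\geq2/3$.

Such a coupling is natural if $y$ is the only source of flavour breaking in
$\Phi$. In that case $\gamma_i$ is a combination of the rows of $y$, so that
$c_\perp=0$. For generic coefficients $c$ then approaches the eigenvector of
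$\lambda_+$ as $\lambda_-/\lambda_+\to0$.

\subsection{Radiative corrections}

The inflaton carries electroweak charge. It gives masses to the $W$, $Z$ and
top multiplets which are far above $H$. Their effect is described by the
one-loop K\"ahler potential \cite{Keff},
\bea
\Delta K&=&\frac{1}{16\pi^2}{\rm Tr}\,{\cal M}_V^2
\Big(\ln\frac{{\cal M}_V^2}{\Lambda^2}-1\Big)\nn\\
&&-\frac{1}{32\pi^2}{\rm Tr}\,{\cal M}^\dagger{\cal M}
\Big(\ln\frac{{\cal M}^\dagger{\cal M}}{\Lambda^2}-1\Big),
\eea
where ${\cal M}_V$ and ${\cal M}$ are the vector and chiral mass matrices. We
apply this to $-3\Phi$, with $\Lambda$ constant in the Jordan frame. This is
the usual treatment in the compensator formalism \cite{RS}. It amounts to
assuming that $\Phi$ is quadratic in the charged fields at a fixed scale.

The $\gamma_i$ terms are holomorphic and gauge invariant, and do not enter the
masses. On the D-flat configurations
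\beq
{\rm Tr}\,{\cal M}_V^2=\tfrac32(3g_2^2+g_Y^2)\rho,\qquad
{\rm Tr}\,{\cal M}^\dagger{\cal M}=9y_t^2\rho .
\eeq
We have dropped the lepton Yukawa couplings, which are much smaller. The
correction is then independent of $z$, and changes only the function $F$ in
(\ref{V}). After summing the logarithms,
\beq
F=\rho\Big(\frac{\rho}{\rho_k}\Big)^{\kappa},\qquad
\kappa=\frac{3g_2^2+g_Y^2-3y_t^2}{32\pi^2}.
\label{kappa}
\eeq
We have normalised the fields at horizon exit, $\rho=\rho_k$. From now on
$\lambda$, $\xi$ and $c$ refer to that point.

Neither $yZ$ nor $S$ is renormalised. The correction therefore disappears as
$\xi\to\infty$, where $F$ is negligible in $\Phi$. This is the regime in which
loops can be ignored, as they were in \cite{AKO2,KO}. In general the slope of
the potential is
\beq
\frac{\partial\ln V}{\partial\ln\rho}=\frac{2\Psi}{\Phi},\qquad
\Psi\equiv1+\kappa F .
\label{slope}
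\eeq
For $\xi\lesssim0.3$ we shall find $F\sim30$--$100$, so that $\kappa F$ is not
small.

The couplings in (\ref{kappa}) are evaluated at the $W$ mass in the Jordan
frame, $\mu\simeq10^{19}$ GeV. We start from $\alpha_i^{-1}=25$ and $y_t=0.5$
at $2\times10^{16}$ GeV in the MSSM. One-loop running gives
$\alpha_1^{-1}=18.5$, $\alpha_2^{-1}=24.0$ and $y_t=0.44$ at $\mu$, where
$g_Y^2=\frac35g_1^2$. The light gravitino required in \cite{AKO2} points to
gauge mediation. Each messenger pair ${\bf5}+\bar{\bf5}$ at $10^8$ GeV lowers
$\alpha_i^{-1}(\mu)$ by $4.0$. For $n_5$ pairs,
\beq
\kappa=0.004,\ 0.006,\ 0.008,\ 0.012\qquad(n_5=0,1,2,3).
\eeq
Messengers also reduce $y_t$. We ignore this, which underestimates $\kappa$ by
less than $0.002$. In every case the gauge couplings dominate and $\kappa>0$.

\subsection{Cosmological parameters}

We diagonalise $y^\dagger y$ and choose phases so that $c$ is real. Then $z_*$
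is real, and $Z$ can be consistently restricted to real values. Along any slow
roll trajectory, straight or curved, the number of remaining e-folds satisfies
\beq
dN_e=\frac34\Big[\frac{dS}{\Psi}-d\ln\frac{\Phi}{\Psi}\Big].
\label{clock}
\eeq
This is derived in Appendix B. A similar e-fold counter is known in
scale-invariant models \cite{GB}.

{\em Arbitrary flavour.} --- Take any fixed $c$ obeying (\ref{crit}), and let
$N_e$ be large with $\kappa N_e$ fixed. We minimise $V$ at fixed $S$ by
solving $\nabla\ln V=2\omega c$. Contracting with $Z$ gives
$\omega=\Psi/(\Phi S)$. The remaining equation is of the form (\ref{zstar}),
with $c$ replaced by $(1+\Psi/S)c/F'$.

The valley thus lies within $O(1/N_e)$ of $z_*$, and turns at a rate
$O(1/N_e^2)$ per e-fold. The transverse masses are fixed nonzero multiples of
$H$, because the minimum is nondegenerate. The fields therefore follow the
valley and the perturbations are those of a single field. Along the valley
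$d\ln V/d\ln S=2\Psi/\Phi$, and to leading order $F=S/(1+6\xi_*)$.

Equation (\ref{clock}) now integrates to
\beq
\Psi=e^x,\quad S=\frac{4N_e}{3}\frac{e^x-1}{x},\quad
x\equiv\frac{4\kappa N_e}{3(1+6\xi_*)} .
\eeq
It follows that $\epsilon=\frac12d\ln V/dN_e=4\Psi^2/(3S\Phi)$. Using
$r=16\epsilon$ and $n_s-1=-2\epsilon+d\ln\epsilon/dN_e$, we obtain
\bea
n_s&=&1-\frac{2}{N_e}\,\frac{x}{e^x-1},\label{nsLO}\\
r&=&\frac{12}{N_e^2}\Big(1+\frac1{6\xi_*}\Big)
\Big(\frac{x}{1-e^{-x}}\Big)^2 .
\label{rLO}
\eea
The relative corrections to $1-n_s$ and $r$ are $O(\ln N_e/N_e)$. At this
order flavour enters only through $\xi_*$, and the loops raise both $n_s$ and
$r$. For a single-flavour coupling, (\ref{xistar}) gives
\beq
r\geq\frac{12}{N_e^2}\,\frac{1+u}{1-u}.
\label{rmin}
\eeq
The corrections are not uniform as $c_\perp\to1$ or $\xi_*\to0$. The first row
of Table~\ref{tab:flavour} should therefore be read as putting that case at
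the edge of the present limit, not as excluding it.

{\em Aligned coupling.} --- Here no expansion in $\kappa$ or $\xi$ is needed.
Let $p=1+\kappa$ and $\sigma=\ln S$. On the ray,
\beq
F=\frac{S}{1+6\xi}\Big(\frac{S}{S_k}\Big)^\kappa ,
\eeq
and the field space metric is $\frac32{\cal D}\,d\sigma^2/\Phi^2$, with
\bea
{\cal D}&=&p^2F\Phi+(S-pF)^2\nn\\
&=&S^2-(1-\kappa^2)SF+p^2F .
\label{calD}
\eea
From (\ref{slope}) we have $\epsilon=4\Psi^2/(3{\cal D})$ and
$d\sigma/dN_e=\epsilon\Phi/\Psi$. At first order in slow roll,
\bea
N_e&=&\frac34\int_{S_e}^{S_k}\frac{dS}{\Psi}
-\frac34\Big[\ln\frac\Phi\Psi\Big]_{S_e}^{S_k},\label{Nexact}\\
1-n_s&=&\epsilon\Big[2+\frac{\Phi}{\Psi}
\Big(\frac{{\cal D}_\sigma}{\cal D}-\frac{2p\kappa F}{\Psi}\Big)\Big],
\label{nsexact}\\
r&=&\frac{64\Psi^2}{3{\cal D}},\qquad
\lambda=\frac{2\pi^2}{3}A_s\,r\,\frac{\Phi^2}{F^2},
\label{lam}
\eea
where ${\cal D}_\sigma=2S^2-(1-\kappa^2)(2+\kappa)SF+p^3F$. The end point
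$S_e\simeq1.2$--$1.3$ is fixed by $\epsilon=1$. The expression for $\lambda$
follows from $V=24\pi^2A_s\epsilon$, and we use $A_s=2.1\times10^{-9}$. As a
check, $\kappa=0$, $\xi=0.027$ and $\chi_k=20.8$ give $r=0.0203$, in agreement
with Table I of \cite{AKO2}.

Table~\ref{tab:pred} lists values of (\ref{Nexact})--(\ref{lam}) for
$N_e=55$, the reference value used for Higgs inflation in \cite{Balkenhol}. We
include $S_k$ so that each entry can be verified by substitution.

\begin{table}[t]
\begin{tabular}{c|c|cccc}
$\kappa$ & $\xi$ & $S_k$ & $n_s$ & $r$ & $\lambda$\\ \hline
0 & 0.03 & 77.0 & 0.9634 & 0.022 & $1.2\times10^{-11}$\\
 & 0.1 & 77.6 & 0.9644 & 0.0093 & $4.9\times10^{-11}$\\
 & 1 & 78.0 & 0.9649 & 0.0041 & $2.1\times10^{-9}$\\ \hline
0.004 & 0.03 & 87.7 & 0.9674 & 0.029 & $1.5\times10^{-11}$\\
 & 0.1 & 85.5 & 0.9676 & 0.011 & $6.0\times10^{-11}$\\
 & 0.3 & 82.3 & 0.9666 & 0.0061 & $2.8\times10^{-10}$\\
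 & 1 & 79.8 & 0.9657 & 0.0043 & $2.2\times10^{-9}$\\ \hline
0.008 & 0.03 & 100.4 & 0.9709 & 0.037 & $1.9\times10^{-11}$\\
 & 0.1 & 94.4 & 0.9705 & 0.014 & $7.1\times10^{-11}$\\
 & 0.3 & 87.0 & 0.9684 & 0.0068 & $3.1\times10^{-10}$\\
 & 1 & 81.5 & 0.9664 & 0.0045 & $2.3\times10^{-9}$\\ \hline
0.012 & 0.03 & 115.4 & 0.9740 & 0.047 & $2.4\times10^{-11}$\\
 & 0.1 & 104.4 & 0.9733 & 0.016 & $8.5\times10^{-11}$\\
 & 0.3 & 92.1 & 0.9702 & 0.0076 & $3.5\times10^{-10}$\\
 & 1 & 83.4 & 0.9672 & 0.0047 & $2.4\times10^{-9}$\\ \hline
any & $\to\infty$ & 78.1 & 0.9650 & 0.0035 & $1.7\times10^{-9}\xi^2$
\end{tabular}
\caption{Predictions for an aligned coupling and $N_e=55$. The four blocks are
the tree level, the MSSM, and the MSSM with two and three messenger pairs.}
\label{tab:pred}
\end{table}

\subsection{Observational constraints and comparison with other models}

At $\xi=0.1$ the loops bring $n_s$ to within $1.8\sigma$ of (\ref{data}) in
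the MSSM, $0.8\sigma$ with two messenger pairs, and $0.2\sigma$ with three.
The tensor ratio is then $0.011$--$0.016$. No term has been added to the
inflaton sector to achieve this.

We now impose $r<0.035$ and the $2\sigma$ limit $n_s>0.9670$ as separate cuts.
The first excludes small $\xi$. The second excludes large $\xi$, where the
loop effect fades. The allowed ranges are
\beq
\begin{array}{c|ccc}
\kappa&\xi&\lambda/10^{-11}&r\\ \hline
0.004&0.024\text{--}0.20&1.2\text{--}15&>0.007\\
0.008&0.032\text{--}0.66&2.0\text{--}110&>0.005\\
0.012&0.042\text{--}1.1&3.3\text{--}280&>0.0045
\end{array}
\label{windows}
\eeq
Taken together, they give
\beq
1.2\times10^{-11}\lesssim\lambda\lesssim2.8\times10^{-9}.
\label{window}
\eeq

The lower edge rests on $r$ and is nearly unchanged without DESI. The upper
edge exists only with DESI, and it is sensitive to $N_e$. One extra e-fold
raises $n_s$ by about $6\times10^{-4}$, and the upper edge by a factor of two
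to three. For $\kappa=0.004$ the window nearly closes at $N_e=54$. The
standard matching \cite{LL} gives $N_e\simeq56$--$57$ if the expansion is
radiation-like after inflation, and less if a matter-dominated stage
intervenes. An upper edge persists over this range, since the $\xi\to\infty$
value at $N_e=57$ is only $0.9662$.

The dependence on $\xi$ distinguishes this mechanism from a running quartic
coupling in a nonsupersymmetric model. There the shift of $n_s$ grows with
$\xi$ and survives at large $\xi$ \cite{Gialamas}, so that the data place no
upper bound on $\lambda$. Here supersymmetry cancels that part of the
correction, and the remainder is proportional to $1/(1+6\xi)$.

\section{The inflaton self coupling and the seesaw scale}

For an aligned coupling $\lambda$ is an eigenvalue of $y^\dagger y$. By
(\ref{CI}), the eigenvalues do not involve $U$. The dependence on the inflaton
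flavour and on the Dirac and Majorana phases found in \cite{AKO2} therefore
drops out. We neglect the running between $\mu$ and low energies,
$d\ln\lambda/d\ln\mu=-4\kappa(\mu)$. It rescales $\lambda$ in the formulae
below by a factor of order one.

{\em Bounds for arbitrary $R$.} --- The seesaw relation
$m_\nu=v_u^2\,y^TM^{-1}y$ gives $m_h\leq v_u^2\lambda_+/M_1$ on taking operator
norms. Equation (\ref{CI}) also implies
$M=v_u^2\,(y\widetilde U)D^{-1}(y\widetilde U)^T$, whence
$M_2\leq v_u^2\lambda_+/m_l$. Finally, the determinant gives
$v_u^4\lambda_+\lambda_-=M_1M_2m_lm_h$. Combining these,
\beq
\lambda_-\leq\frac{M_1m_h}{v_u^2}\leq\lambda_+,\qquad
\lambda_-\leq\frac{M_2m_l}{v_u^2}\leq\lambda_+ .
\eeq
With (\ref{window}) we obtain
\bea
\lambda=\lambda_+:&&M_1\lesssim2\times10^6\ {\rm GeV},\quad
M_2\lesssim10^7\ {\rm GeV},\nn\\
\lambda=\lambda_-:&&M_1\gtrsim7\ {\rm TeV}.
\label{Mbounds}
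\eea
These hold for both hierarchies and for all $a$, $b$ and $M_2/M_1$. Without
messengers the first bound tightens to $M_1\lesssim10^5$ GeV.

{\em Degenerate masses.} --- For $M_1\simeq M_2=M$ we have
$M=v_u^2\lambda/\widetilde m_\pm$, where $\widetilde m_\pm$ are the
eigenvalues of $RDR^\dagger$. They are the roots of
\beq
\widetilde m^2-(m_l+m_h)\cosh2b\;\widetilde m+m_lm_h=0 .
\eeq
Each value of $b$ thus gives a two-sided window on each branch. Consider NH
with $b=1$, for which \cite{AKO2} quotes a lower bound of 2 or 20 TeV according
to the Dirac phase. Here $\widetilde m_+=0.22$ eV and
$\widetilde m_-=2.0\times10^{-3}$ eV, so that
\bea
\lambda=\lambda_+:&&1.6\ {\rm TeV}\lesssim M\lesssim380\ {\rm TeV},\nn\\
\lambda=\lambda_-:&&180\ {\rm TeV}\lesssim M\lesssim4\times10^4\ {\rm TeV}.
\eea

{\em Active-sterile mixing.} --- On the $\lambda_+$ branch $M$ can be lowered
by increasing $b$, but only at the price of a large mixing. The total mixing
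is
\beq
\Theta^2\equiv\sum_{m,i}\frac{v_u^2|y^{mi}|^2}{M^2}
=\frac{v_u^2(\lambda_++\lambda_-)}{M^2}.
\eeq
On either branch, and for every $b$,
\beq
\Theta^2\gtrsim3.6\times10^{-7}\,({\rm GeV}/M)^2 .
\label{mixing}
\eeq
On the $\lambda_+$ branch we also have
$\Theta^2\lesssim1.7\times10^{-4}\,({\rm GeV}/M)^2$. The bound (\ref{mixing})
comes from the limit on $r$, and gives a definite target for searches for
heavy neutral leptons.

\section{Baryogenesis and R-parity violation}

The resonant leptogenesis calculation of \cite{AKO2} depends on $y$ only
through $yy^\dagger$, and does not involve the direction of $\gamma_i$. It
applies unchanged if the reheating temperature is as estimated there. Its NH
example has $M=10^5$ GeV. On the $\lambda_+$ branch this corresponds to
$\lambda=(1.7\text{--}7.3)\times10^{-10}$ for $0\leq b\leq1$, which lies inside
(\ref{windows}) for $\kappa\geq0.008$.

The limit $m_{3/2}\lesssim1$ MeV from R-parity violation was derived in
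\cite{AKO2} on the assumption that $\gamma$ is of order one. This now follows
from the data, since (\ref{windows}) gives
$0.76\lesssim|\gamma|=4\xi+\frac23\lesssim5$. The messengers that accompany
such a light gravitino are also what moves $n_s$ towards the centre of
(\ref{data}).

\section{Discussion}

We have determined the plateau of Higgs-lepton inflation for an arbitrary
flavour structure, and computed its one-loop deformation. The massless
neutrino of the minimal seesaw model removes the plateau unless
$c_\perp<1$. This excludes large $\xi$ for a single-flavour coupling, while an
aligned coupling gives a stable solution. For $\xi\lesssim1$ the electroweak
loops can bring the model into agreement with (\ref{data}), and the data then
bound the neutrino Yukawa coupling on both sides. The allowed region has
$r\gtrsim0.0045$, which experiments aiming at $\sigma(r)\simeq10^{-3}$
\cite{Balkenhol} can test.

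The results differ in how much they assume. Equations (\ref{crit}),
(\ref{ximax}) and (\ref{epsbound}) are exact statements about the tree-level
potential. For a general flavour direction we have the spectrum only at
leading order in $1/N_e$. The numerical windows apply to the aligned case. We
have treated $\kappa$ as constant, although it changes by $2$--$6\%$ per unit
of $\ln\rho$; we estimate the effect on the shift of $n_s$ at about $10\%$ or
less. We have not computed the reheating dynamics, on which $N_e$ depends.

The loop results also rest on an assumption about the ultraviolet. The fields
are super-Planckian, and the $W$ mass in the Einstein frame,
$g_2/(2\sqrt\xi)$, is of order the reduced Planck mass. As in \cite{AKO2}, we
suppose that higher operators in $\Phi$ are absent. If the cutoff were fixed
in the Einstein frame instead, $\ln\rho$ would be replaced by
$\ln(\rho/\Phi)$ and most of the shift of $n_s$ would be lost. That choice
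defines a different theory, with a nonpolynomial term in the Jordan frame
function. The same ambiguity is known in Higgs inflation \cite{BS2}.

\appendix

\section{Lower bound on the slow roll parameter}

For any holomorphic tangent vector $v$, the Schwarz inequality gives
\beq
\epsilon=K^{i\bar j}\partial_i\ln V\,\partial_{\bar j}\ln V
\geq\frac{|\partial_v\ln V|^2}{K_{v\bar v}} .
\eeq
At tree level $\Phi_v=\frac12(c-z)^\dagger v$, and
\beq
K_{v\bar v}=\frac{3|\Phi_v|^2}{\Phi^2}
+\frac{3}{2\rho\Phi}\Big(|v|^2-\frac12|z^\dagger v|^2\Big).
\eeq
Suppose first that $\rho\geq1/(2|c|+2)$, so that $\Phi/\rho\leq3|c|+1$. We take
$v=n$. Then $\partial_v\ln V=-2\Phi_v/\Phi$ and $2|\Phi_v|\geq c_\perp-1$.
Hence
\beq
\epsilon\geq\frac43\Big[1+\frac{2\Phi}{\rho\,(c_\perp-1)^2}\Big]^{-1},
\eeq
which implies (\ref{epsbound}).

For smaller $\rho$ we take $v=Z$. Then
$\partial_v\ln V=(1-i\,{\rm Im}\,c^\dagger Z)/\Phi$, and
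\beq
\epsilon\geq\frac{4/3}{|c^\dagger Z-\rho|^2+\rho\Phi}.
\eeq
In this region $|c^\dagger Z-\rho|<\frac12$, $\rho<\frac14$ and
$\Phi<\frac32$. Thus $\epsilon>2$, and (\ref{epsbound}) holds here too.

\section{The e-folding number}

For real $Z$ the metric $2K_{i\bar j}\,dZ^id\bar Z^j$ is
\bea
G&=&\frac1\Phi\Big[\frac32(\rho\partial_\rho)^2F\,(d\ln\rho)^2
+3\rho F'\,dz^2\Big]\nn\\
&&+\frac32(d\ln\Phi)^2 .
\eea
On a ray this gives (\ref{calD}). Let $E=\rho\partial_\rho$, and note that
$\Psi=1+\rho F'-F$. Then $E\Phi=\Phi-\Psi$ and $\rho F'=\Psi+S-\Phi$. For an
arbitrary displacement $dZ$,
\bea
G(E,dZ)&=&\frac32\Big[\frac{d(\rho F')}{\Phi}
+\frac{(\Phi-\Psi)\,d\Phi}{\Phi^2}\Big]\nn\\
&=&\frac{3\Psi}{2\Phi}\Big[\frac{dS}{\Psi}-d\ln\frac\Phi\Psi\Big].
\eea
The slow roll equation $dZ/dN_e=G^{-1}\nabla\ln V$ and (\ref{slope}) give
$G(E,dZ)=(2\Psi/\Phi)\,dN_e$. Comparing the two expressions yields
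(\ref{clock}).

\section{Stability of the aligned trajectory}

Let $Z_1$ be the component along $c$. A chiral field $\psi$ that enters $\Phi$
as $-|\psi|^2/3$ is conformally coupled. In the Einstein frame it has the
squared mass $(2-\epsilon)H^2$, in addition to any contribution from the
potential. This covers the MSSM scalars that vanish on the trajectory, whose
further F-term masses are nonnegative. The fields eaten in the super-Higgs
mechanism are as heavy as the gauge bosons.

{\em The other flavours.} --- To second order in $Z_j$, $j\neq1$, we can write
$F=F(|Z_1|)+\frac13\sum|\psi_j|^2$ with $\psi_j\propto Z_1^{p/2-1}Z_j$. These
fields are conformally coupled as well. Adding the F-term and using $V=3H^2$,
\beq
m_j^2=\Big(2-\epsilon+\frac{2\lambda_j\Phi}{\lambda\,pF}\Big)H^2>0 ,
\eeq
where $\lambda_j$ is the corresponding eigenvalue of $y^\dagger y$. This
includes the flat direction, $\lambda_j=0$.

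{\em The phase.} --- For $\alpha=\arg Z_1$ we have
$\partial_\alpha^2\ln V=2S/\Phi$, and the metric is the same as for $\sigma$.
During slow roll $m_\alpha^2\simeq4H^2S\Phi/{\cal D}\simeq4H^2$.

{\em The sneutrinos.} --- We use the superconformal form of the Jordan frame
potential, $V_J=W_a({\cal N}^{-1})^{a\bar b}\overline W_{\bar b}$, with
${\cal N}=-3|\phi|^2\Phi$ and $\phi$ the compensator \cite{Ferrara}. As
variables we take $\phi$, $\ln Z_1$ and $\phi N_m^c$. The derivatives of $W$
with respect to the first two are $2W$ and $W$. The corresponding block of
${\cal N}_{a\bar b}$, at $\phi=1$, is
\beq
\begin{pmatrix}-3\Phi&-\frac32(S-pF)\\[2pt]
-\frac32(S-pF)&\frac34p^2F\end{pmatrix},
\eeq
and has determinant $-\frac94{\cal D}$. Its contribution to $V_J$ is therefore
\beq
-\frac43\,\frac{S-1+\kappa^2F}{\cal D}\,|W|^2
=-\frac{4-3\epsilon}{3\Phi}\,|W|^2 .
\eeq
The last step uses $\Phi(S-1+\kappa^2F)={\cal D}-\Psi^2$.

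Let $f=yz/|yz|$, so that $|W|^2=V_J|\sum f_mN^c_m|^2$. The quartic term in
$\Phi$ adds $4\zeta V_J\sum|f_mN_m^c|^2$ to the potential, and the F-terms of
the $\psi_j$ are nonnegative. The mass term of the canonically normalised
sneutrinos $\nu_m$ is thus at least $H^2$ times
\bea
&&(2-\epsilon)\sum|\nu_m|^2+12\zeta\Phi\sum|f_m\nu_m|^2\nn\\
&&\qquad-(4-3\epsilon)\Big|\sum f_m\nu_m\Big|^2 .
\eea
On the trajectory $\Phi\geq1$, and
$|\sum f_m\nu_m|^2\leq2\sum|f_m\nu_m|^2$. For $\zeta\geq2/3$ both squared
masses are therefore at least $(2-\epsilon)H^2$.

\end{document}
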